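# Verifying constant-rate hybrid systems over unbounded state spaces, up to any precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** The verification of hybrid systems is undecidable even for constant rates. Tolerating small perturbations is known to remove this obstacle when the state space is bounded. We show that constant-rate systems need no such bound. Consider any transition system defined in linear real arithmetic whose steps have bounded length. For every $\varepsilon>0$, we compute in elementary time a relation of linear real arithmetic that lies between the reachability relation of the system and that of its $\varepsilon$-perturbation. Consequently, safety and liveness are decidable up to $\varepsilon$ for counter machines, stopwatch automata and rectangular automata. The same holds for full metric temporal logic over multi-mode systems, with unbounded zones and mean costs.

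## I. Introduction

A constant-rate multi-mode system (MMS) steers a point of $\mathbb R^d$ by switching freely among finitely many velocity vectors. Alur, Trivedi and Wojtczak [1] showed how to decide in polynomial time whether an MMS can stay in a bounded polytope forever.

Blondin, Offtermatt and Sansfaçon-Buchanan [2] classified the fragments of linear temporal logic (LTL) over MMS with bounded zones. The until operator alone is already undecidable, and so is $\mathsf G$ with disjunction. They proposed unbounded zones, time constraints and optimization as further directions.

Undecidability is also the rule for richer constant-rate models, such as stopwatch and rectangular automata [3]. The proofs rely on exact arithmetic, which no physical system provides. This suggests a general thesis: *verification becomes algorithmic once an arbitrarily small perturbation is tolerated.* Fränzle [4], Asarin and Bouajjani [5] and Ratschan [6] confirmed the thesis for safety, and Liu [7] did so for LTL.

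These results confine the system to a bounded region, which a finite grid can cover. Without this assumption, the thesis is false for general dynamics [8]. For constant rates, an infinite grid only yields a counter machine with zero tests. Yet queues, energy levels and accumulated costs often have no a priori bound.

*Contribution.* We prove the thesis for constant-rate systems with no bound on space, time or dimension. The reason is structural: under arbitrarily small drift, reachability collapses to linear arithmetic. To our knowledge, this was not known even for Minsky machines.

Our algorithms work *up to* $\varepsilon$. They always halt, and they either establish that the given system has no behavior of a specified kind, or that its $\varepsilon$-perturbation has one. The undecidability results above show that this gap cannot be closed.

*Results.*

**I)** For every system with linear guards and steps of bounded length, we compute in elementary time a relation $S$ of linear real arithmetic such that
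$$\to^+\ \subseteq\ S\ \subseteq\ \to_\varepsilon^+$$
(Theorem 1). Here $\to_\varepsilon$ allows an error of $\varepsilon$ at each step.

**II)** Büchi emptiness of constant-rate hybrid automata is decidable up to $\varepsilon$ (Theorem 3). Hence every automaton that remains safe under some perturbation can be proved safe automatically. If steps may multiply variables by constants, the problem is undecidable even up to $\varepsilon$ (Proposition 14).

**III)** For MMS, metric temporal logic is decidable up to $\varepsilon$, with all Boolean and temporal operators, punctual time constraints, unbounded zones and a mean-cost objective (Theorem 5). In this approximate sense, the three directions of [2] are handled together and for the whole logic.

*Further related work.* Our two-sided guarantee follows the $\delta$-decision procedures of Gao, Avigad and Clarke [9], which need bounded quantifiers. Henzinger and Raskin [10] proved that undecidability survives when robustness only means openness. In their setting, no uniform amount of noise has to be tolerated.

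Reachability is definable in linear arithmetic for continuous Petri nets [11], which have no zero tests. It is Ackermann-hard for Petri nets [12], [13] and for lossy counter machines [14], in contrast with our elementary bound. Karimov, Ouaknine and Worrell [15] recently decided termination exactly for a single convex linear loop over the reals. We allow arbitrary disjunction and control.

Our induction stops testing a counter while it is large, an idea that goes back to Rackoff [16] and to Malyshev's induced chains [17]. We also cut and pump one-counter paths in the manner of Valiant and Paterson [18]. Here the counter is the logarithm of the norm of a configuration.

*Organization.* Section II defines the models. Section III states the main theorem and derives its consequences. Section IV reduces it to a rescaling property, which Section V proves. Section VI treats unbounded steps.

## II. Preliminaries

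We write $\|x\|$ for the maximum norm, $e_i$ for the unit vectors, and
$$[u]_K=\max(-K,\min(K,u)).$$
Logarithms are natural unless a base is shown. A set is *semilinear* if it is a finite Boolean combination of rational half-spaces, that is, definable in linear real arithmetic. All numbers given to algorithms are rational.

An algorithm *asserts* (a) or (b) if it always halts and returns one of the two statements, and the returned statement is true.

### A. Bounded-step systems

A *bounded-step system* has a finite set of states $Q$ and semilinear sets $R_{p,q}\subseteq\mathbb R^d\times\mathbb R^d$ on which $\|y-x\|$ is bounded. Its *steps* are $(p,x)\to(q,y)$ for $(x,y)\in R_{p,q}$.

There is an *$\varepsilon$-step* $(p,x)\to_\varepsilon(q,y)$ if some step $(p,x^\circ)\to(q,y^\circ)$ has $\|x-x^\circ\|\le\varepsilon$ and $\|y-y^\circ\|\le\varepsilon$. *Runs* and *$\varepsilon$-runs* are sequences of consecutive steps and $\varepsilon$-steps, respectively.

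*Example.* Every Minsky machine is a bounded-step system. A machine that repeatedly doubles a counter produces the powers of two, which do not form a semilinear set. Doubling $u$ takes $\Theta(u)$ steps, so an $\varepsilon$-run can multiply $u$ by any factor sufficiently close to $2$. The intervals reached after $j$ and $j+1$ rounds eventually overlap, and every large value becomes reachable.

### B. Constant-rate hybrid automata

A *constant-rate hybrid automaton* $H$ has finitely many locations, some of them accepting, and an initial configuration. Each location has an *invariant*, which is a possibly unbounded convex polyhedron, and a nonempty bounded polytope of *rates*.

Each edge has a semilinear guard. It updates each variable by $u:=u+a$ or by a *reset* $u:=a$, with $a$ chosen in a bounded interval. A variable that is reset by some edge may only be compared with constants in guards and invariants. The other variables may occur in arbitrary linear constraints. This covers stopwatch automata, and rectangular automata with bounded rates and reset values.

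An *execution* alternates jumps along edges with piecewise-linear flows that respect the current rates and invariant. It is *accepting* if time diverges and accepting locations occur at arbitrarily late times. The perturbation $H_\varepsilon$ replaces each invariant, rate polytope and jump relation by its closed $\varepsilon$-neighborhood.

### C. A metric temporal logic for MMS

An MMS is a finite nonempty set $M\subseteq\mathbb R^d$ of *modes*. An *execution* is a continuous piecewise-linear map $\sigma\colon\mathbb R_{\ge0}\to\mathbb R^d$ with slopes in $M$ and finitely many pieces in each bounded interval. Let
$$M_\varepsilon=\{m+\varepsilon v: m\in M,\ v\in\{-1,0,1\}^d\}.$$
If modes have cost rates, then $m+\varepsilon v$ is charged as $m$. The *mean cost* of an execution is the limit superior of its cost per time unit.

Formulas are given by
$$\varphi::=\mathit{true}\mid a\cdot x\le b\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathsf U_I\,\varphi,$$
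where $\sum_i|a(i)|=1$ and $I\subseteq\mathbb R_{\ge0}$ is a nonempty closed interval, possibly unbounded or a singleton. The formula $\varphi\,\mathsf U_I\,\psi$ holds at time $t$ if $\psi$ holds at some $t'\in t+I$ and $\varphi$ holds on $[t,t')$. We write $x\models_M\varphi$ if some execution from $x$ satisfies $\varphi$ at time $0$. Taking $I=\mathbb R_{\ge0}$ throughout gives the logic of [2].

The *margin* [19] of a formula on $\sigma$ is defined by $\mu_{\mathit{true}}=\infty$, $\mu_{a\cdot x\le b}(t)=b-a\cdot\sigma(t)$, $\mu_{\neg\varphi}=-\mu_\varphi$, $\mu_{\varphi\wedge\psi}=\min(\mu_\varphi,\mu_\psi)$ and
$$\mu_{\varphi\mathsf U_I\psi}(t)=\sup_{t'\in t+I}\min\Big(\mu_\psi(t'),\inf_{t''\in[t,t')}\mu_\varphi(t'')\Big).$$
Satisfaction implies a nonnegative margin, and a positive margin implies satisfaction.

## III. Model checking up to $\varepsilon$

Our main result is the following.

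**Theorem 1.** *Given a bounded-step system and $\varepsilon>0$, one can compute in elementary time a semilinear relation $S$ on configurations such that $\to^+\subseteq S\subseteq\to^+_\varepsilon$.*

We derive its consequences first.

### A. From reachability to liveness

**Theorem 2.** *Given a bounded-step system, a configuration $c_0$, a set $F\subseteq Q$ and $\varepsilon>0$, an elementary-time algorithm asserts that*

- *(a) no run from $c_0$ visits $F$ infinitely often, or*
- *(b) some $\varepsilon$-run from $c_0$ does.*

*Proof.* Bergsträßer, Ganardi, Lin and Zetzsche [20] show that the following problem is in NP: given an existential formula $\psi(x,y)$ of linear real arithmetic, are there pairwise distinct vectors $x_1,x_2,\dots$ with $\psi(x_i,x_j)$ for all $i<j$?

Take $S$ from Theorem 1. For $f\in F$, let
$$\psi_f(x,y)=S(c_0,(f,x))\wedge S((f,x),(f,y)).$$
Return (b) if, for some $f$, such a sequence exists or $\psi_f(x,x)$ is satisfiable. This is correct because $S\subseteq\to_\varepsilon^+$. Otherwise return (a). This is correct because the visits of a run to a state $f$ that it sees infinitely often would pass one of the two tests. ∎

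### B. From hybrid automata to bounded-step systems

**Theorem 3.** *Given a constant-rate hybrid automaton $H$ and $\varepsilon>0$, an elementary-time algorithm asserts that (a) $H$ has no accepting execution, or (b) $H_\varepsilon$ has one.*

*Proof.* Let a step be either a straight flow of duration $1$, or a straight flow of duration at most $1$ followed by a jump. This relation is semilinear. By convexity, an accepting execution of $H$ yields a run that visits accepting locations infinitely often.

Conversely, let $L$ bound the rates and let $\delta=\min(1,\varepsilon/(L+2))$. A $\delta$-step of the first kind is a straight flow of $H_\varepsilon$. For a $\delta$-step of the second kind, follow the rate of the nearby exact step for $\delta$ extra time units, and then jump to the required point. This is allowed in $H_\varepsilon$. Every step now lasts at least $\delta$, so time diverges.

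It remains to make resets bounded. Let $B\ge1$ bound the initial point, the reset values, and the constants compared with reset variables. Let it also bound the change of a variable during a step, apart from resets. Consider a reset variable $u$.

$(*)$ If a step starts with $u\ge3B$, and $u+g\ge3B$, then we obtain another step by adding $g$ to $u$ at its start, and also at its end unless $u$ is reset.

Give $u$ a flag in $\{0,+,-\}$, stored in the state and initially $0$. We impose the following rules, together with the symmetric ones for $-$.

- A step that starts with flag $+$ requires $u\ge3B$.
- A step that resets $u$ requires $|u|\le3B$ at its start, and clears the flag.
- Unless the flag is $-$, any other step may finish by lowering $u$ by at most $2B$ and setting the flag to $+$.

Doing this for each reset variable gives a bounded-step system.

An original run lifts to this system by replacing $u$ with $[u]_{3B+jB}$, where $j\le\infty$ counts the steps before the next one that resets $u$. Indeed, this envelope falls by $B$ per step, so once $|u|$ exceeds it, it does so until the reset. Conversely, by $(*)$, a $\delta$-run of the new system becomes an original $\delta$-run when we restore the amounts removed since the last reset. We conclude by Theorem 2. ∎

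**Corollary 4.** *There is a procedure for reachability of a location that never errs. It halts unless the location is unreachable in $H$ but reachable in $H_\varepsilon$ for every $\varepsilon>0$.*

*Proof.* Make the location an unconstrained sink and the only accepting location. Search for finite executions that reach it. In parallel, apply Theorem 3 with $\varepsilon=1,\frac12,\frac14,\dots$ until it returns (a). ∎

### C. Model checking MMS

**Theorem 5.** *Given $M$, $x$, $\varphi$ and $\varepsilon>0$, an elementary-time algorithm asserts that*

- *(a) no execution of $M$ from $x$ satisfies $\varphi$, or*
- *(b) some execution of $M_\varepsilon$ from $x$ has $\mu_\varphi(0)\ge-\varepsilon$.*

*Given also cost rates and a threshold $\theta$, the same holds with (a) restricted to mean cost below $\theta$, and (b) restricted to mean cost at most $\theta+\varepsilon$.*

*Proof.* We sample time, as in [19]. Let $L$ bound the modes of $M_\varepsilon$. Choose $\Delta>0$ that divides all finite interval endpoints of $\varphi$ and satisfies $|\varphi|L\Delta<\varepsilon/4$. Define $\mu^\Delta$ like $\mu$, with all times restricted to $\Delta\mathbb N$.

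Margins are $1$-Lipschitz in $\sigma$ for the supremum norm. They are therefore $L$-Lipschitz in time. Rounding $t'$ and $t''$ down to multiples of $\Delta$ shows that sampling one until operator changes the margin by at most $L\Delta$. By induction, $\mu_\varphi(0)$ and $\mu^\Delta_\varphi(0)$ differ by less than $\varepsilon/4$, or are the same infinity.

Push the negations of $\varphi$ to the atoms, relax each literal by $\varepsilon/4$, and read the result in discrete time with period $\Delta$. This gives a formula $\psi$ of classical LTL with the next operator. It holds if $\mu_\varphi^\Delta(0)>-\varepsilon/4$, and only if $\mu_\varphi^\Delta(0)\ge-\varepsilon/4$.

Take the product of a Büchi automaton for $\psi$ with the steps $z\to z'$ such that $z'-z\in\Delta\cdot\mathrm{conv}(M)$. Apply Theorem 2 with precision $\delta=\min(\varepsilon/2,\varepsilon\Delta/2)$. If $x\models_M\varphi$, then sampling a satisfying execution gives an accepting run.

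Conversely, let $x_0,x_1,\dots$ be the points of an accepting $\delta$-run. They are within $\delta$ of a sequence that satisfies $\psi$, and $(x_{j+1}-x_j)/\Delta\in\mathrm{conv}(M_\varepsilon)$. So some execution of $M_\varepsilon$ passes through each $x_j$ at time $j\Delta$. Its margin is at least $-\varepsilon/2-\delta\ge-\varepsilon$.

For costs, add a variable $u$, initially $0$, with rate $\mathrm{cost}(m)-\theta$ in mode $m$. Then conjoin $\mathsf{FG}(u\le0)$ to $\varphi$. ∎

## IV. From bounded-step systems to linear arithmetic

We reduce Theorem 1 to a combinatorial statement about real-valued counters.

### A. From linear guards to counters

A *counter system* with $k$ counters and $m\ge1$ outputs has configurations $Q\times[1,\infty)^k$, with $Q$ finite. It has an arbitrary set of steps $(p,x)\xrightarrow{w}(q,y)$, with $w\in\mathbb R^m$, subject to two conditions.

- **(C1)** $\|y-x\|\le1$ and $\|w\|=w(1)=1$.
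- **(C2)** If $x(i)\ge2$ and $x(i)+s\ge2$, then $(p,x+se_i)\xrightarrow{w}(q,y+se_i)$ is also a step.

We define $\varepsilon$-steps as before, leaving outputs unchanged. The *output* of a run is the sum $W$ of the outputs of its steps. Thus $\|W\|=W(1)$ is its length.

**Lemma 6.** *Given a bounded-step system, one can compute in elementary time a semilinear map $\kappa\colon\mathbb R^d\to[1,\infty)^k$ and an affine map $\iota$ with $\iota\circ\kappa=\mathrm{id}$, such that the following holds. The images under $\kappa$ of the steps move each counter by at most $1/2$, and they satisfy (C2) with $3/2$ in place of $2$.*

*Proof.* Write the step relations as Boolean combinations of constraints $\ell(x)+\ell'(y-x)\le b$, with $\ell$ and $\ell'$ linear. The hyperplanes $\ker\ell$ and the coordinate hyperplanes cut $\mathbb R^d$ into pointed cones. Barycentric subdivision gives a complete simplicial fan with exponentially many rational ray generators $r_1,\dots,r_k$. No $\ell$ takes both signs on one cone.

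Each $x$ is uniquely of the form $\sum_ic_i(x)r_i$, with $c(x)\ge0$ supported on the rays of one cone. The map $c$ is continuous and piecewise linear, hence Lipschitz. Multiply all $r_i$ by a large integer, so that:

- every step has $\|c(y)-c(x)\|\le1/4$;
- for every step and constraint, $\ell(r_i)\neq0$ implies $|\ell(r_i)|/2>|b-\ell'(y-x)|$.

Let $\kappa(x)=\mathbf 1+c(x)$ and $\iota(z)=\sum_i(z(i)-1)r_i$.

Consider a step with $c_i(x)\ge1/2$ and $c_i(x)+s\ge1/2$. Then $c_i(y)$ and $c_i(y)+s$ are positive. Hence adding $sr_i$ to $x$ and $y$ adds $se_i$ to their images.

This addition preserves the truth value of each constraint. That is clear if $\ell(r_i)=0$. Otherwise, $\ell(x)$ and $\ell(x+sr_i)$ both have the sign of $\ell(r_i)$ and absolute value at least $|\ell(r_i)|/2$. ∎

### B. From rescaling to a formula

For vectors $u,u'$ with positive entries, write $u\sim_Ku'$ if
$$\left|\Big[\log\tfrac{u(i)}{u(j)}\Big]_K-\Big[\log\tfrac{u'(i)}{u'(j)}\Big]_K\right|\le\frac1K\quad\text{for all }i,j.$$
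Informally, moderate ratios agree approximately, while huge ratios only have to remain huge. Two triples $(x,y,T)$ and $(x',y',T')$, with $T,T'>0$, are *$K$-similar* if
$$(1,T,x)\sim_K(1,T',x'),\qquad(1,T,y)\sim_K(1,T',y'),\qquad\Big\|\frac{y-x}{T}-\frac{y'-x'}{T'}\Big\|\le\frac1K.$$
This condition becomes stronger as $K$ grows.

**Proposition 7 (Rescaling).** *Given $k,m,n$ and $\varepsilon\in(0,1)$, one can compute an integer $K$, elementary in $k,m,n$ and $1/\varepsilon$, with the following property.*

*Suppose that a counter system with $k$ counters, $m$ outputs and $n$ states has a run from $(p,x)$ to $(q,y)$ of length $T\ge1$ and output $W$. Let $x',y'\in[1,\infty)^k$ and $T'>0$ be such that $(x',y',T')$ is $K$-similar to $(x,y,T)$. Then there is an $\varepsilon$-run from $(p,x')$ to $(q,y')$ whose output is within $\varepsilon T'$ of $(T'/T)W$.*

*Proof of Theorem 1 from Proposition 7.* Let $\mathcal C$ be the counter system given by Lemma 6, with the single output $1$. Choose $\delta\le1/4$ so that $\iota$ maps points at distance at most $2\delta$ to points at distance at most $\varepsilon$. By the slack in Lemma 6, the $\delta$-steps of $\mathcal C$ also form a counter system $\mathcal C_\delta$. Take $K$ from Proposition 7 for precision $\delta$. It is valid for both systems.

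Consider the triples $(x,y,T)$ with $T\ge1$ and $\|y-x\|\le T$. Compare each ratio occurring in the definition of similarity with finitely many rational thresholds. This partitions the triples into semilinear classes whose members are pairwise $2K$-similar.

Pick a rational triple $(x,y,T)$ in each class. Call the class *good for $(p,q)$* if some $\delta$-run from $(p,x)$ to $(q,y)$ has length in $[T/2,2T]$. This is a question of linear arithmetic. Let $S'$ relate $(p,x')$ to $(q,y')$ if some $(x',y',T')$ lies in a class that is good for $(p,q)$.

Proposition 7 for $\mathcal C$ shows that the class of every nonempty run is good. So $S'$ contains the relation $\to^+$ of $\mathcal C$.

Conversely, suppose that a class is good by a $\delta$-run of length $\lambda T$, and that it contains $(x',y',T')$. Since $\lambda\in[1/2,2]$, the triples $(x,y,\lambda T)$ and $(x',y',\lambda T')$ are $K$-similar. Proposition 7 for $\mathcal C_\delta$ gives a nonempty $2\delta$-run of $\mathcal C$ from $(p,x')$ to $(q,y')$. The map $\iota$ sends it to an $\varepsilon$-run.

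We therefore take for $S$ the preimage of $S'$ under $\kappa$. The number of classes and the chosen triples are of elementary size, so the construction takes elementary time. ∎

## V. Rescaling runs

We prove Proposition 7 by induction on $k$. We cut a run into blocks, each lasting a fixed fraction of the value of the largest counter. That counter cannot be tested within a block, so the induction hypothesis applies to blocks. The run then becomes a path in a one-counter graph whose counter is the logarithm of the norm. Noise lets this counter slip by one unit per move, which is enough to reshape the path.

Let $\delta=\varepsilon/20$. Let $K_0\ge1/\delta$ be an integer that satisfies the proposition for $(k-1,m+1,n,\delta)$. If $k=0$, simply let $K_0=\lceil1/\delta\rceil$. For a vector $z$ of counter values, we set $z(0)=1$ and $\|z\|=\max_{0\le i\le k}z(i)$.

### A. Short runs

**Lemma 8.** *In the setting of Proposition 7, suppose that the triples are $K_0$-similar, and that $x(i)\ge5T$ and $x'(i)\ge5T'$ for some counter $i$. Then some $4\delta$-run from $(p,x')$ to $(q,y')$ has output within $\delta T'$ of $(T'/T)W$.*

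*Proof.* Keep only the steps that start with counter $i$ at least $2$. Delete this counter and record its increment as a new output. The result is a counter system with $k-1$ counters, and the given run projects to a run of it.

The induction hypothesis yields a $\delta$-run with the required output and with length within $\delta T'$ of $T'$. Its recorded increments sum to within $2\delta T'$ of $y'(i)-x'(i)$.

Restore counter $i$ starting from $x'(i)$, and spread this discrepancy evenly over the steps. Each step receives an error of at most $4\delta$. The counter moves by at most $2T'$ in total. Similarity gives $T'\ge e^{-1/K_0}$, so the counter stays at least $3T'\ge2$. By (C2), every restored step is a $4\delta$-step. ∎

Our final $K$ will be at least $K_0\ge20$. If $T\le\|x\|/6$, then similarity gives the hypothesis of Lemma 8, and we are done. From now on, assume that $T>\|x\|/6$.

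### B. From long runs to paths

Let $f(z)=\max(1,\lfloor\|z\|/12\rfloor)$, so that $\|z\|\le24f(z)$. Cut the run into *blocks* as follows. From counter values $z$, take $f(z)$ steps if at least $2f(z)$ remain, and otherwise take all remaining steps. A block of length $t$ starting at $z$ satisfies
$$\|z\|/25\le t,\qquad\text{and}\qquad t=1\ \text{ or }\ t\le\|z\|/6.\tag{1}$$
Only the lower bound for the last block needs comment. If it is the only block, the bound follows from $T>\|x\|/6$. Otherwise, let the previous block start at $z_-$. Then $t\ge f(z_-)$ and $\|z\|\le25f(z_-)$.

Let $N$ be a sufficiently large constant multiple of $K_0$, as required in Lemma 10, and let $\rho=e^{1/N}$. We attach two pieces of data to a configuration $(p,z)$.

- Its *level* is $\lfloor\log_\rho\|z\|\rfloor$.
- Its *color* consists of $p$ and the integers $\lfloor N[\log(z(i)/z(j))]_N\rfloor$ for $0\le i,j\le k$.

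There are at most $\nu=n(2N^2+1)^{(k+1)^2}$ colors. A *node* is a pair $(c,l)$ formed by the color and level of some configuration. Let $L_0=kN^2+1$.

**Lemma 9.** *If $(c,l)$ is a node and $l,l'\ge L_0$, then $(c,l')$ is a node.*

*Proof.* Take a configuration of color $c$ and level $l$, and sort the numbers $\log z(0),\dots,\log z(k)$. Some gap between consecutive numbers is at least $N$. Shrink all such gaps to exactly $N$, so that the largest number is at most $kN$. Then widen one of these gaps until the largest number is $l'/N$. The color is unchanged. ∎

Suppose that a block leads from node $(c,l)$ to node $(\bar c,\bar l)$ with output $w$. For all $s\in\mathbb Z$ and $\theta\in\{-1,0,1\}$, we introduce a *move*
$$(c,l+s)\longrightarrow(\bar c,\bar l+s+\theta)\quad\text{with label }\rho^sw,$$
provided that both pairs are nodes. The move is *exact* if $\theta=0$.

A *path* is a sequence of consecutive moves. Its *label* is the sum of their labels. Its *weight* is the first entry of its label, which is also the norm of that label. The given run becomes a path of exact moves with label $W$.

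A block changes the norm by a factor of at most $2$, so a move changes the level by at most $N$. By (1), a move that leaves level $l$ has weight in $[\rho^l/25,\,2\rho^l]$. Let $C=4\nu N$. Summing a geometric series gives the following bound.

**(2)** If a path leaves each node at most $r$ times, then its moves that leave levels $\le l$ have total weight at most $rC\rho^l$.

A configuration $(p,z)$ *fits* the node $(c,l)$ if $p$ is the state of $c$, each $N[\log(z(i)/z(j))]_N$ is within $2$ of the corresponding entry of $c$, and $\log_\rho\|z\|$ is within $3$ of $l$.

**Lemma 10.** *Consider a nonempty path with label $w$. Any two configurations that fit its first and last node, respectively, are joined by a $4\delta$-run whose output is within $\delta\|w\|$ of $w$.*

*Proof.* Every node is fitted by some configuration, and weights add up. So it suffices to treat one move. Suppose that it is obtained with shift $s$ from a block of length $t$ leading from $z$ to $\bar z$. Let $z'$ and $\bar z'$ fit its ends, and let $t'=\rho^st$. All implied constants below are absolute.

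The logarithms of the ratios of $(1,z)$, clipped at $N$, differ from those of $(1,z')$ by $O(1/N)$. Taking a minimum over $j$, the same holds for $[\log(z(i)/\|z\|)]_N$. Moreover, $\log(\|z\|/t)$ lies in $[-4,4]$ and differs from $\log(\|z'\|/t')$ by $O(1/N)$. Hence, for $0\le i\le k$,
$$\Big[\log\frac{z(i)}t\Big]_{K_0}-\Big[\log\frac{z'(i)}{t'}\Big]_{K_0}=O(1/N),\qquad\frac{z(i)}t-\frac{z'(i)}{t'}=O(1/N+e^{-N}).$$
The same reasoning applies to $\bar z$ and $\bar z'$. So $(z,\bar z,t)$ and $(z',\bar z',t')$ are $K_0$-similar if $N/K_0$ is a large enough constant.

If $t\ge2$, then $z(i)\ge6t$ for some counter $i$. Thus $z'(i)\ge5t'$, and Lemma 8 applies.

If $t=1$, the case $i=0$ gives $t'=1+O(1/N)$. Then $z'$ and $\bar z'$ are within $O(1/N)$ of $z$ and $\bar z$, so the single step of the block suffices. ∎

### C. Reshaping paths

Let $D=6(\nu N)^2$. We first move the endpoints of a path without trying to preserve its label.

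**Lemma 11.** *Let $\pi$ be a path of exact moves from $(c,a)$ to $(\bar c,b)$ whose levels are at least $L_0$. Let $a',b'\ge L_0+D$. Suppose that $\pi$ repeats a node or that $[b-a]_D=[b'-a']_D$. Then there is a path from $(c,a')$ to $(\bar c,b')$ that*

- *visits every color of $\pi$,*
- *has levels in $[\min(a',b')-D,\ \max(a',b')+D]$, and*
- *has weight at most $\nu C\rho^{\max(a',b')+D}$.*

*Proof.* By Lemma 9, the moves of $\pi$ can be shifted freely among the levels $\ge L_0$. View them as the edges of a multigraph on the colors of $\pi$, and call a change of level a *gain*. By a cycle we mean a simple cycle of this multigraph.

Let $A=(\nu N)^2$. A cycle of gain $g\ge0$ can also be traversed with gain $g+1$. Since $g\le\nu N$, iterating it realizes any total gain $\ge A$. During the iteration, the level stays within $\nu N$ of the interval between its initial and final values. Cycles of gain $\le0$ are symmetric.

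There is a walk from $c$ to $\bar c$, of length at most $\nu^2$, that visits all colors of $\pi$. Its gain $e$ satisfies $|e|\le A$. We seek to insert cycles of total gain $g^*=b'-a'-e$ into it.

*Case 1: there are a cycle of gain $\ge0$ and a cycle of gain $\le0$.* This holds whenever $\pi$ repeats a node. If $|g^*|\ge A$, iterate the appropriate one of them. Otherwise, gain $g^*+2A$ with the first and $-2A$ with the second. The level stays within $5A$ of the interval between $a'$ and $b'$.

*Case 2: all cycles have positive gain.* Every subpath of $\pi$ then has gain at least $-\nu N$. If $b-a=b'-a'$, we shift $\pi$. Otherwise both differences are at least $D$. Then a cycle exists and $g^*\ge A$, so we iterate that cycle. The case where all cycles have negative gain is symmetric.

Finally, cut the resulting path at the first visit to each color. Erase repetitions of nodes within each of the at most $\nu$ pieces. The weight bound follows from (2). ∎

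The next lemma keeps the bottom of a path fixed and shifts its top. Let $E=3\nu C^2\rho^{2D}$.

**Lemma 12.** *Let $\mathit{lo},\mathit{hi},s$ be integers with $\mathit{lo}\ge L_0+2D$ and $\min(\mathit{hi},\mathit{hi}+s)\ge\mathit{lo}+D$. Let $\pi$ be a path of exact moves from $(c,a)$ to $(\bar c,b)$, with label $w$, that visits each node at most $r$ times. Suppose that $\pi$ repeats a node or visits a level outside the open interval $(\mathit{lo},\mathit{hi})$. Let $a'$ satisfy*
$$\big(a'=a\ \text{ or }\ \min(a,a')\ge\mathit{lo}+D\big)\quad\text{and}\quad\big(a'=a+s\ \text{ or }\ \max(a,a'-s)\le\mathit{hi}-D\big),\tag{3}$$
*and let $b'$ satisfy the same condition with respect to $b$.*

*Then some path $\pi'$ from $(c,a')$ to $(\bar c,b')$ has label within $rE\rho^{\mathit{hi}+s}$ of $\rho^sw$. Moreover, for each node $(\hat c,l)$ of $\pi$, the path $\pi'$ visits*

- *$(\hat c,l)$ if $l\le\mathit{lo}$,*
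- *$(\hat c,l+s)$ if $l\ge\mathit{hi}$, and*
- *color $\hat c$ at a level in $[\mathit{lo}-2D,\ \mathit{hi}+s+2D]$ otherwise.*

*Proof.* Cut $\pi$ at every visit to a level outside $(\mathit{lo},\mathit{hi})$. Keep each single move whose ends are both at most $\mathit{lo}$. Shift by $s$ each single move whose ends are both at least $\mathit{hi}$. Call the other pieces *corridors*. Their levels lie in $(\mathit{lo}-N,\mathit{hi}+N)$.

For each corridor, fix the ends that are at most $\mathit{lo}$, and shift by $s$ those that are at least $\mathit{hi}$. Any other end is an end of $\pi$, and we send it to $a'$ or $b'$.

If a corridor has both ends in $(\mathit{lo},\mathit{hi})$, then it is all of $\pi$, so it repeats a node. In every other case, its old and new gains agree after clipping at $D$. This follows from (3) and from $\min(\mathit{hi},\mathit{hi}+s)\ge\mathit{lo}+D$. So we can replace each corridor using Lemma 11. The resulting path $\pi'$ makes the required visits.

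There are at most $2\nu Nr+1\le rC$ corridors. Three terms contribute to the difference between the label of $\pi'$ and $\rho^sw$:

- the new corridors, of total weight at most $rC\cdot\nu C\rho^{\mathit{hi}+s+2D}$;
- the kept moves, of total weight at most $rC\rho^{\mathit{lo}}$;
- $\rho^s$ times the unshifted moves of $\pi$, whose total weight is at most $rC\rho^{\mathit{hi}+N}$.

Their sum is at most $rE\rho^{\mathit{hi}+s}$. ∎

A *loop* is a nonempty closed path of exact moves that leaves each node at most once. Let $D_1$ be the least natural number with $2E\rho^{-D_1}\le\delta/25$, and let $L_1=L_0+3D+D_1$.

**Lemma 13.** *Let a loop have label $w$ and a node $(c,l)$ of maximal level. If $l,l'\ge L_1$, then some closed path at $(c,l')$ has label within $\delta\|u\|$ of $u=\rho^{l'-l}w$.*

*Proof.* Start the loop at $(c,l)$. Apply Lemma 12 with $r=2$, $\mathit{lo}=L_0+2D$, $\mathit{hi}=l-D_1$, $s=l'-l$ and $a'=b'=l'$. The error is at most $\delta\rho^{l'}/25$, and $\|w\|\ge\rho^l/25$. ∎

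### D. Rescaling long runs

We can now complete the induction.

*Proof of Proposition 7.* Define the following constants.

- $D_2$ is the least natural number with $mC\rho^{-D_2}\le\delta$.
- $r=\lceil50\rho^{D_2}\rceil+\nu(L_1+1)+3$.
- $D_3$ is the least integer $\ge D_2+2D$ with $rE\rho^{-D_3}\le\delta$.
- $\mathit{lo}=L_1+2D$, $\ G=\mathit{lo}+D_3+D$ and $K=10G$.

They are all polynomial in $\nu$, $N$ and $m$. Hence $K\le(mnK_0)^{O((k+1)^2)}$. Unfolding the induction gives a bound that is doubly exponential in a polynomial of the parameters.

Let $\pi$ be the path of the given run, from $(c,a)$ to $(\bar c,b)$. Put $\tau=\log_\rho T$, $\tau'=\log_\rho T'$, $h=\lfloor\tau\rfloor$ and $\mathit{hi}=h-D_3$. Let $s$ be an integer nearest to $\tau'-\tau$, so that $|\rho^sT-T'|\le\delta T'$.

By Lemma 10, it suffices to find a path whose ends are fitted by $(p,x')$ and $(q,y')$, and whose label is within $3\delta\rho^sT$ of $\rho^sW$. Such a path is nonempty, and the total output error is then at most $5\delta\rho^sT+\delta T'\le\varepsilon T'$.

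*Choosing the ends.* Let $\alpha=\log_\rho\|x\|$ and $\alpha'=\log_\rho\|x'\|$. Since $\|x\|\le6T$, we have $\alpha\le\tau+2N$. As $N/K\le0.1$, similarity gives two implications.

- **(A)** If $\min(\alpha,\alpha')\le2G$, then $|\alpha'-\alpha|\le0.1$.
- **(B)** If $\max(\alpha-\tau,\alpha'-\tau')\ge-2G$, then $|\alpha'-\alpha-s|\le0.6$.

The same holds for $y$ and $y'$, since $\|y\|\le7T$.

Suppose that $\min(h,h+s)<G$. Then similarity gives $s=0$, and the premise of (A) holds at both ends. So $\pi$ itself is the required path. We may therefore assume that $\min(\mathit{hi},\mathit{hi}+s)\ge\mathit{lo}+D$.

Set $a'=a$ if the premise of (A) holds, $a'=a+s$ if that of (B) holds, and $a'=\lfloor\alpha'\rfloor$ if neither does. If both hold, then $s=0$, so this is consistent.

When the premise of (A) fails, $a$ and $a'$ are at least $\mathit{lo}+D$. When that of (B) fails, $a$ and $a'-s$ are at most $\mathit{hi}-D$. Thus (3) holds. Moreover, $(p,x')$ fits $(c,a')$. Choose $b'$ in the same way.

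*Extracting a skeleton.* Call a level *heavy* if it is at least $h-D_2$, and *light* otherwise. Since $\pi$ has weight $T\le2\rho^h$, it makes at most $50\rho^{D_2}+1$ heavy visits. Mark the following positions of $\pi$:

- every heavy visit;
- one visit to each node of $\pi$ with level below $L_1$;
- for each color, one visit at a light level $\ge L_1$, if there is one.

Cut $\pi$ at the marks. Within each piece, erase loops consisting of light nodes, one at a time, for as long as possible. Then undo the very last erasure, if there was one. The resulting path $\pi_0$ visits every marked node, and it visits no node more than $r$ times. Let $W_0$ be its label.

If $\pi_0$ repeats no node, then $\pi_0=\pi$. In this case it reaches level $\mathit{hi}$, since otherwise (2) would give $T\le C\rho^{\mathit{hi}}<T$. So Lemma 12 applies to $\pi_0$. It yields a path $\pi_0'$ from $(c,a')$ to $(\bar c,b')$ with label within $\delta\rho^sT$ of $\rho^sW_0$.

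*Restoring the loops.* The vector $W-W_0$ is the sum of the labels of the erased loops. By Carathéodory's theorem for cones,
$$W-W_0=\sum_j\lambda_jw_j$$
for at most $m$ such labels $w_j$ and some reals $\lambda_j\ge0$. Comparing first entries gives $\sum_j\lambda_j\|w_j\|\le T$.

Let $(c_j,l_j)$ be a node of maximal level on the $j$-th loop. We choose a node $(c_j,l_j')$ of $\pi_0'$ as follows.

- If $l_j<L_1$, then $(c_j,l_j)$ was marked and lies on $\pi_0'$. Put $l_j'=l_j$.
- Otherwise, color $c_j$ was marked at a light level $\ge L_1$. By Lemma 12, $\pi_0'$ visits this color at some level $l_j'\in[L_1,\ h+s-D_2]$.

Let $u_j=\rho^{l_j'-l_j}w_j$. In both cases, some closed path at $(c_j,l_j')$ has label within $\delta\|u_j\|$ of $u_j$. It is the loop itself in the first case, and it comes from Lemma 13 in the second. In both cases $l'_j\le h+s-D_2$, so (2) gives
$$\|u_j\|\le C\rho^{l_j'}\le\delta\rho^sT/m.$$

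Let $\beta_j\ge0$ satisfy $\beta_ju_j=\rho^s\lambda_jw_j$. Insert the $j$-th closed path $\lfloor\beta_j\rfloor$ times into $\pi_0'$. The inserted labels sum to $\rho^s(W-W_0)$, up to an error of at most
$$\sum_j\big(\|u_j\|+\delta\rho^s\lambda_j\|w_j\|\big)\le2\delta\rho^sT.$$
The final path thus has label within $3\delta\rho^sT$ of $\rho^sW$, as required. ∎

## VI. Undecidability for unbounded steps

A system that expands faster than noise accumulates can compute reliably, as is known for other dynamics [8]. The following simple instance shows that our restriction on steps cannot be dropped.

**Proposition 14.** *For semilinear steps of unbounded length, no algorithm as in Theorem 2 exists, even with three variables and $\varepsilon=1/100$.*

*Proof.* Simulate a deterministic two-counter machine with variables $u,x_1,x_2$, all initially $1$. The value $j$ of counter $i$ is represented by $x_i/u=2^j$. Each step multiplies $u$ by $4$. It multiplies $x_i$ by $2$, $4$ or $8$, according to whether counter $i$ is decremented, unchanged or incremented. The zero test is $x_i<3u/2$.

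After $t$ steps of an $\varepsilon$-run, all variables are at least $1.9^t$. The relative errors of each variable therefore sum to less than $0.05$, and every test has the correct outcome. Make the halting state an accepting sink. Then an accepting run exists if the machine halts, and no accepting $\varepsilon$-run exists otherwise. ∎

## VII. Conclusion

Up to arbitrarily small drift, the reachability relation of a bounded-step system is effectively semilinear. Tolerance to perturbation thus makes constant-rate hybrid systems verifiable over unbounded state spaces, for liveness as well as safety.

Our complexity bound is elementary, but we do not claim that it is tight. We also leave open whether reset variables may occur in arbitrary linear guards, and whether every robustly safe system has a semilinear inductive invariant.

## References

[1] R. Alur, A. Trivedi, D. Wojtczak. Optimal scheduling for constant-rate multi-mode systems. HSCC, 2012.

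[2] M. Blondin, P. Offtermatt, A. Sansfaçon-Buchanan. Verifying linear temporal specifications of constant-rate multi-mode systems. LICS, 2023. arXiv:2304.13816.

[3] T. A. Henzinger, P. W. Kopke, A. Puri, P. Varaiya. What's decidable about hybrid automata? J. Comput. Syst. Sci. 57, 1998.

[4] M. Fränzle. Analysis of hybrid systems: An ounce of realism can save an infinity of states. CSL, 1999.

[5] E. Asarin, A. Bouajjani. Perturbed Turing machines and hybrid systems. LICS, 2001.

[6] S. Ratschan. Safety verification of non-linear hybrid systems is quasi-decidable. Formal Methods Syst. Des. 44, 2014.

[7] J. Liu. Robust abstractions for control synthesis: Completeness via robustness for linear-time properties. HSCC, 2017.

[8] O. Bournez, D. S. Graça, E. Hainry. Computation with perturbed dynamical systems. J. Comput. Syst. Sci. 79, 2013.

[9] S. Gao, J. Avigad, E. M. Clarke. Delta-decidability over the reals. LICS, 2012.

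[10] T. A. Henzinger, J.-F. Raskin. Robust undecidability of timed and hybrid systems. HSCC, 2000.

[11] M. Blondin, C. Haase. Logics for continuous reachability in Petri nets and vector addition systems with states. LICS, 2017.

[12] W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS, 2021.

[13] J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS, 2021.

[14] P. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS, 2010.

[15] T. Karimov, J. Ouaknine, J. Worrell. Termination is decidable for linear constraint loops over the reals. arXiv:2612.11770, 2026.

[16] C. Rackoff. The covering and boundedness problems for vector addition systems. Theor. Comput. Sci. 6, 1978.

[17] V. A. Malyshev. Networks and dynamical systems. Adv. Appl. Probab. 25, 1993.

[18] L. G. Valiant, M. S. Paterson. Deterministic one-counter automata. J. Comput. Syst. Sci. 10, 1975.

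[19] G. E. Fainekos, G. J. Pappas. Robustness of temporal logic specifications for continuous-time signals. Theor. Comput. Sci. 410, 2009.

[20] P. Bergsträßer, M. Ganardi, A. W. Lin, G. Zetzsche. Ramsey quantifiers in linear arithmetics. POPL, 2024.
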